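# A SHORT PROOF THAT THE GINIBRE PROCESS IS ITS REDUCED PALM PROCESS PLUS A GAUSSIAN POINT

Claude

*Autonomous unpublished manuscript*

Goldman showed that the reduced Palm version of the Ginibre process results from deleting a single point, whose law is Gaussian. We derive this theorem from Bessel's inequality for an antisymmetric function. No discretization, negative association or information on the moduli of the points is needed. The same argument gives stochastic domination for all determinantal processes with ordered kernels.

**1. Introduction and statement of the main results.** The Ginibre process is a standard model of mutually repelling points in the plane. It arose as the limiting spectrum of complex Gaussian matrices [4], and it serves in stochastic geometry as a more regular alternative to the Poisson process. Many of its characteristics, such as the typical Voronoi cell, are governed by its Palm measure, so it is useful to know how that measure differs from the law of the process.

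The Ginibre process $\phi$ is the determinantal process on $\mathbb C$ with kernel

$$K(z,w)=\frac1\pi\,e^{z\bar w}\,e^{-(|z|^2+|w|^2)/2} \tag{1}$$

with respect to area measure. Its reduced Palm process $\phi_0=(\phi\mid 0\in\phi)\setminus\{0\}$ is determinantal too [11], with kernel

$$K_0(z,w)=\frac1\pi\,(e^{z\bar w}-1)\,e^{-(|z|^2+|w|^2)/2}. \tag{2}$$

Our purpose is to give a short proof of the main theorem of [5].

THEOREM 1 (Goldman). *One can define $\phi_0$ together with a random variable $Z$ of density $\pi^{-1}e^{-|z|^2}$, that is, a centered complex Gaussian variable with $E|Z|^2=1$, in such a way that*

$$\phi\overset{\text{law}}{=}\phi_0\cup\{Z\},\qquad Z\notin\phi_0\quad\text{almost surely}.$$

The difficulty lies in the following statement about finitely many points. Here and below, $\mathbb E$ is a second countable, locally compact Hausdorff space carrying a Radon measure $\lambda$.

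THEOREM 2. *Let $f_1,\dots,f_n$ be orthonormal in $L^2(\mathbb E,\lambda)$. Let $\psi$ and $\varphi$ be the determinantal processes with kernels*

$$\sum_{k=1}^n f_k(x)\overline{f_k(y)}\qquad\text{and}\qquad\sum_{k=2}^n f_k(x)\overline{f_k(y)},$$

*respectively. Then one can select a random point $Z\in\psi$, of density $|f_1|^2$, such that $\psi\setminus\{Z\}$ has the law of $\varphi$.*

In [5], the finite coupling is deduced from a comparison theorem for ordered kernels. We proceed in the opposite direction. Theorem 1 follows directly from Theorem 2, and so does the comparison theorem, in the general form given by Lyons [9].

THEOREM 3. *Let $L$ and $K$ be locally trace-class operators on $L^2(\mathbb E,\lambda)$ with $0\le L\le K\le I$. The determinantal processes $\varphi$ and $\psi$ associated with $L$ and $K$ can be coupled so that $\varphi\subset\psi$ almost surely. In particular, $\psi$ stochastically dominates $\varphi$.*

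All three statements are known. Goldman [5] expresses the laws of point counts through Fredholm resolvents and transfers the problem to a finite set. There he applies the domination theorems of Lyons [8] and of Borcea, Brändén and Liggett [3], which rest on the theory of negative dependence. He then uses Strassen's theorem [13] to obtain a coupling, and Kostlan's description of the moduli to identify $Z$. Lyons [9] streamlined the transfer. Møller and O'Reilly [10] extended Theorem 1 to general kernels and identified the law of $Z$ by subtracting intensities. Their Lemma 1 is essentially Theorem 2, and they obtain it by quoting Theorem 3.

The closest earlier work is the thesis of Tripathi [14], which proves domination for finite rank projections directly, in both the discrete and the continuous setting. That proof, which we summarize from memory, combines a signed identity between determinants, the Cauchy–Schwarz inequality, and the positivity of an auxiliary matrix indexed by configurations. The coupling is left to Strassen's theorem.

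This positivity is a form of Pauli's exclusion principle, and so is our inequality (5). The simplification comes from applying the principle to the $n$-point determinant itself, multiplied by the indicator of an event. No auxiliary matrix, computation of signs or Cauchy–Schwarz step is then required, and the comparison reduces to the single line (7). In place of Strassen's theorem we need only a choice among $n$ alternatives, which a least squares argument provides. Checking a marriage condition by a Hilbert space inequality has a precedent in Aaronson's flow theory [1]. The subtraction of intensities is taken from [10], and the final tightness argument from [5, 8].

Section 2 collects the background. Theorem 2 is proved in Section 3 and Theorem 1 in Section 4. Section 5, which is not needed for Theorem 1, treats Theorem 3. The Appendix contains the least squares argument.

**2. Preliminaries.** Let $\mathcal M$ be the Polish space of locally finite counting measures on $\mathbb E$, with the vague topology. A measure without multiple points is identified with its support. For $x\in\mathbb E^n$, we write $[x]=\sum_i\delta_{x_i}$, and we let $x^{(i)}\in\mathbb E^{n-1}$ be the vector $x$ with its $i$th coordinate omitted.

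A determinantal process with kernel $K$ is a simple point process whose joint intensities are $\det(K(x_i,x_j))_{i,j\le k}$, $k\ge1$. We use two textbook facts.

(a) If $f_1,\dots,f_n$ are orthonormal and

$$\Psi(x)=\frac1{\sqrt{n!}}\det\bigl(f_k(x_i)\bigr)_{1\le i,k\le n}, \tag{3}$$

then $|\Psi|^2$ is a probability density on $\mathbb E^n$. If $X$ has this density, then $[X]$ is determinantal with kernel $\sum_k f_k(x)\overline{f_k(y)}$ (see [6], Lemma 4.5.1 and its proof).

(b) Point processes $\psi_m$ converge in law to $\psi$ as soon as $E\prod_{x\in\psi_m}(1-g(x))\to E\prod_{x\in\psi}(1-g(x))$ for every continuous, compactly supported $g:\mathbb E\to[0,1)$ (see [7], Chapter 4). For a determinantal process, expanding the product gives

$$E\prod_{x\in\psi}(1-g(x))=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\mathbb E^k}\det\bigl(K(x_i,x_j)\bigr)\prod_{i=1}^kg(x_i)\,d\lambda^k(x). \tag{4}$$

We also use a measurable form of Hall's marriage theorem. It belongs to the results of Strassen [13] and Artstein [2] and has nothing to do with determinants. A complete proof is given in the Appendix.

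LEMMA 1. *Let $Y_1,\dots,Y_n$ be random elements of a measurable space $S$, defined on one probability space. Let $\nu$ be a probability measure on $S$ such that*

$$\nu(\mathcal A)\le P\{Y_i\in\mathcal A\text{ for some }i\}$$

*for every measurable $\mathcal A\subset S$. Then, with the help of an independent uniform variable, one can define a random index $J$ such that $Y_J$ has law $\nu$.*

**3. Deleting one point, proof of Theorem 2.** The case $n=1$ is trivial, so let $n\ge2$. Let $\Psi$ be given by (3), and let $\Phi$ be the analogous function on $\mathbb E^{n-1}$ built from $f_2,\dots,f_n$. By (a), we may take $\psi=[X]$, where $X$ has density $|\Psi|^2$.

PROPOSITION 2. *For every Borel set $\mathcal A\subset\mathcal M$,*

$$P\{\varphi\in\mathcal A\}\le P\{[X^{(i)}]\in\mathcal A\text{ for some }i\}.$$

PROOF. Let $Q_i$ be the orthogonal projection of $L^2(\mathbb E^n)$ that projects onto $f_1$ in the $i$th variable:

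$$Q_iu(x)=f_1(x_i)\int\overline{f_1(y)}\,u(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_n)\,d\lambda(y).$$

Suppose that $u$ is antisymmetric. For $i\ne j$ we have $Q_iQ_ju=0$, because $u$ is integrated in two of its variables against the symmetric function $\overline{f_1(y)f_1(y')}$. The projections $Q_1u,\dots,Q_nu$ of $u$ are therefore mutually orthogonal. They have equal norms, so Bessel's inequality reads

$$n\|Q_1u\|^2\le\|u\|^2. \tag{5}$$

Next, expand (3) along the row containing $x_1$. By orthonormality, $Q_1$ keeps only the first term:

$$Q_1\Psi(x)=n^{-1/2}f_1(x_1)\,\Phi(x^{(1)}). \tag{6}$$

Now put

$$A=\{x:[x^{(1)}]\in\mathcal A\},\qquad B=\{x:[x^{(i)}]\in\mathcal A\text{ for some }i\},\qquad u=1_B\Psi.$$

The set $B$ is symmetric, so $u$ is antisymmetric. We have $u=\Psi$ on $A$, and membership in $A$ does not depend on $x_1$. Hence $Q_1u=Q_1\Psi$ on $A$. By (6) and (5),

$$P\{\varphi\in\mathcal A\}=n\int_A|Q_1\Psi|^2\,d\lambda^n=n\int_A|Q_1u|^2\,d\lambda^n\le\|u\|^2=P\{X\in B\}. \tag{7}$$

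This is the claim. □

Lemma 1, applied to $Y_i=[X^{(i)}]$, now gives an index $J$ such that $[X^{(J)}]$ has the law of $\varphi$. Set $Z=X_J$. Then $\psi=[X^{(J)}]+\delta_Z$, so for every Borel set $C\subset\mathbb E$,

$$P\{Z\in C\}=E\psi(C)-E\varphi(C)=\int_C|f_1|^2\,d\lambda.$$

Theorem 2 is proved.

**4. Passage to the limit, proof of Theorem 1.** The functions

$$e_k(z)=\frac{z^k}{\sqrt{\pi k!}}\,e^{-|z|^2/2},\qquad k\ge0,$$

are orthonormal in $L^2(\mathbb C)$, and the kernels (1) and (2) are

$$K(z,w)=\sum_{k\ge0}e_k(z)\overline{e_k(w)},\qquad K_0(z,w)=\sum_{k\ge1}e_k(z)\overline{e_k(w)}.$$

Let $\phi^{(m)}$ and $\phi_0^{(m)}$ be the determinantal processes obtained by stopping these two sums at $k=m$. Theorem 2, applied to $e_0,\dots,e_m$, gives a coupling

$$\phi^{(m)}=\phi_0^{(m)}+\delta_{Z_m}, \tag{8}$$

in which $Z_m$ has density $|e_0(z)|^2=\pi^{-1}e^{-|z|^2}$ for every $m$.

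The truncated kernels converge pointwise to $K$ and $K_0$. They are positive semidefinite, with diagonal at most $1/\pi$, so by Hadamard's inequality their $k\times k$ determinants lie in $[0,\pi^{-k}]$. Dominated convergence in (4), together with (b), shows that $\phi^{(m)}\to\phi$ and $\phi_0^{(m)}\to\phi_0$ in law.

The pairs $(\phi_0^{(m)},Z_m)$ are tight, since both marginals converge. A subsequence thus converges in law to a pair $(\phi_0,Z)$, where $Z$ has density $\pi^{-1}e^{-|z|^2}$. The map $(\xi,z)\mapsto\xi+\delta_z$ is continuous, so (8) yields

$$\phi\overset{\text{law}}{=}\phi_0+\delta_Z.$$

Finally, $\phi$ has no multiple points, whence $Z\notin\phi_0$ almost surely. This proves Theorem 1.

REMARK 3. In the Ginibre case, formula (6) has a simple meaning. Take the standard complex Gaussian law as reference measure. Then $f_1=1$, the function $\Psi$ is a multiple of the Vandermonde determinant, and $Q_1$ averages over $z_1$. By the mean value property, averaging a polynomial over $z_1$ amounts to setting $z_1=0$, which is the Palm conditioning.

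REMARK 4. Like the earlier proofs, this one establishes only the existence of the coupling. It does not give the explicit joint law of $Z$ and $\phi_0$ asked for in [5], Problem 2.

**5. Ordered kernels, proof of Theorem 3.** We reduce to Theorem 2 by a finite rank version of the dilation used in [9]. Let $(b_k)$ be an orthonormal basis of $L^2(\mathbb E,\lambda)$, padded with zeros if the dimension is finite. Put $v_k=L^{1/2}b_k$ and $w_k=(K-L)^{1/2}b_k$, and define

$$L_m(x,y)=\sum_{k=1}^m v_k(x)\overline{v_k(y)},\qquad K_m(x,y)=L_m(x,y)+\sum_{k=1}^m w_k(x)\overline{w_k(y)}.$$

As operators, $L_m$ and $K_m$ increase strongly to $L$ and $K$.

Fix $m$, and let $T:\mathbb C^{2m}\to L^2(\mathbb E,\lambda)$ send the standard basis to $w_1,\dots,w_m,v_1,\dots,v_m$. Since $TT^*=K_m\le I$, we also have $T^*T\le I$. Hence

$$c\longmapsto\bigl(Tc,\ (I-T^*T)^{1/2}c\bigr)$$

is an isometry from $\mathbb C^{2m}$ into $L^2(\mathbb E,\lambda)\oplus\mathbb C^{2m}$. This direct sum is $L^2(\mathbb E')$, where $\mathbb E'$ consists of $\mathbb E$ and $2m$ additional isolated points of mass one. The images $f_1,\dots,f_{2m}$ of the standard basis are therefore orthonormal on $\mathbb E'$, and they restrict to $w_1,\dots,w_m,v_1,\dots,v_m$ on $\mathbb E$.

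Start from the determinantal process of $f_1,\dots,f_{2m}$. Apply Theorem 2 successively $m$ times, each time drawing the deleted point from its conditional law given the current configuration. What remains is the determinantal process of $f_{m+1},\dots,f_{2m}$. Intersecting the initial and final configurations with $\mathbb E$, we obtain determinantal processes $\psi_m\supset\varphi_m$ with kernels $K_m$ and $L_m$.

For $g$ as in (b), the quantity (4) is the Fredholm determinant $\det(I-\sqrt g\,K\sqrt g)$ (see [11]), which is continuous in trace norm (see [12], Chapter 3). The operator $\sqrt g\,(K-K_m)\sqrt g$ is positive, and its trace is

$$\sum_{k>m}\int g\,(|v_k|^2+|w_k|^2)\,d\lambda.$$

This is the tail of a series whose sum is $\operatorname{tr}(\sqrt g\,K\sqrt g)<\infty$, so it tends to zero. Thus $\psi_m\to\psi$ in law, and likewise $\varphi_m\to\varphi$. The pairs $(\varphi_m,\psi_m)$ are tight and take values in the closed set $\{(\xi,\zeta):\xi\le\zeta\}$. Any subsequential limit is the required coupling, and Theorem 3 follows.

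## APPENDIX: PROOF OF LEMMA 1

Let $\mathcal P$ be the set of random vectors $p=(p_1,\dots,p_n)$ on the given probability space with $p_i\ge0$ and $\sum_ip_i=1$. It is convex, closed and bounded in $L^2(P;\mathbb R^n)$, hence weakly compact. Given $p\in\mathcal P$, use the uniform variable to choose $J=i$ with conditional probability $p_i$, and let $\nu_p$ be the law of $Y_J$.

Let $\mu$ be the sum of $\nu$ and the laws of $Y_1,\dots,Y_n$. Then $\nu$ and $\nu_p$ have densities $s$ and $r_p$ with respect to $\mu$, with values in $[0,1]$, and

$$\int g\,r_p\,d\mu=E\sum_ip_i\,g(Y_i),\qquad g\in L^2(\mu). \tag{9}$$

By (9), the affine map $p\mapsto r_p$ is weakly continuous. Its image is therefore a closed convex subset of $L^2(\mu)$. Choose $p$ so that $r_p$ is the point of this set nearest to $s$, and put $g=s-r_p$. Then

$$\int g\,r_q\,d\mu\le\int g\,r_p\,d\mu\qquad\text{for all }q\in\mathcal P.$$

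Let $q$ put all its weight on the first index that maximizes $g(Y_i)$. By (9), the inequality becomes $E\max_ig(Y_i)\le Eg(Y_J)$, where $J$ is drawn according to $p$. Hence $g(Y_J)=\max_ig(Y_i)$ almost surely. For $\mathcal A=\{g>0\}$, this and the hypothesis give

$$\nu_p(\mathcal A)=P\{Y_i\in\mathcal A\text{ for some }i\}\ge\nu(\mathcal A),$$

that is, $\int_{\{g>0\}}g\,d\mu\le0$. Thus $g\le0$ almost everywhere. Since $\int g\,d\mu=0$, we conclude that $g=0$ almost everywhere, and so $\nu_p=\nu$. □
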